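# An explicit $h$-lagrangian for the obstruction theorem of even-dimensional Kreck surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** The obstruction in Kreck's even-dimensional surgery theory lies in a monoid $l_{2q+2}(\Lambda)$, and surgery succeeds when it is *elementary*. Sixt showed that an elementary class has a flip-isomorphism, that all its asymmetric signatures vanish, and that a class is elementary exactly when one of its quadratic signatures is zero in $L_{2q+2}(\Lambda)$. His proof of the last statement develops a surgery theory for algebraic Poincaré pairs. We prove all three statements, for every weakly finite ring with involution, by linear algebra. The main step is to subtract the form defining a quadratic signature from the given preformation and to write down an $h$-lagrangian of the difference. This also shows that any one quadratic signature of a class determines all its asymmetric signatures.

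## Introduction

**Throughout, $\epsilon=(-1)^q$, $\Lambda$ is a weakly finite ring with involution, and modules are finitely generated and free.**

### 0.1. Kreck's Monoids and Sixt's Obstructions

Kreck [Kre99] attaches a **preformation**
$$z=(F\xleftarrow{\gamma}G\xrightarrow{\mu}F^*,\theta)$$
to a $(2q+2)$-dimensional cobordism between normal smoothings. The cobordism can be surgered to an $h$-cobordism precisely when the class of $z$ is **elementary**. This means that, after stabilization, $G$ contains a special submodule called an $h$-lagrangian.

Sixt [Six04], [Six07] related this condition to Witt groups. A **flip-isomorphism** $t$ of $z$ exchanges the roles of $\gamma$ and $\mu$. It has an **asymmetric signature** $\sigma^*(z,t)\in LAsy^0(\Lambda)$. It also induces an automorphism of a three-term quadratic complex. A homotopy from the identity to this automorphism gives a quadratic form $(M,\xi)$, whose class in $L_{2q+2}(\Lambda)$ is a **quadratic signature**.

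The difficult part of Sixt's theorem is that a vanishing quadratic signature makes $[z]$ elementary. The proof in [Six04] has three stages:

1. It converts $z$ into a quadratic Poincaré pair and develops surgery and cobordism rel$\,\partial$ for such pairs (§§2.1–2.2).
2. It proves a chain complex version of Kreck's theorem (Theorem 2.3.2).
3. It closes the pair up using twisted doubles (§§3.3, 5.1, 5.3) and applies Ranicki's description of the $L$-groups as cobordism groups [Ran80].

I know of no earlier proof that avoids algebraic surgery.

### 0.2. The Strategy

We use none of these stages. The model is the classical observation that the diagonal is a lagrangian of $\theta\oplus-\theta$ when $\theta$ is non-singular.

The form $(M,\xi)$ has rank $2\operatorname{rk}G+\operatorname{rk}F$ and contains a copy of $(G,\theta)$. The diagonal copy of $G$ is therefore isotropic in $(G,\theta)\oplus(M,-\xi)$, but its rank falls short of that of an $h$-lagrangian by $\operatorname{rk}F$. The homotopy supplies the missing part: its components give an isotropic map $w\colon F^*\to M$ orthogonal to $G$. The diagonal and the image of $w$ together form an $h$-lagrangian.

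Studying a singular form through its orthogonal complement in a non-singular one is familiar from the glueing of forms; see [Ran81, §1.7] and, for the odd-dimensional monoids, [CS11, §4]. No result on glueing is used here.

### 0.3. The Results

**Main Theorem** ([Six04, Corollary 3.1.3, Theorems 4.5.3 and 5.4.1]). *Let $x\in l_{2q+2}(\Lambda)$.*

1. *If $x$ is elementary, then every representative has, after stabilization, a flip-isomorphism rel$\,\partial$ of the form $(\alpha,\beta,0)$, with $\alpha$ a hyperbolic $\epsilon$-symmetric form and $\beta^2=1$.*
2. *If $x$ is elementary, then $\sigma^*(z,t)=0$ for every representative $z$ and every flip-isomorphism $t$ of $z$.*
3. *The class $x$ is elementary if and only if some representative has a flip-isomorphism rel$\,\partial$ with a vanishing quadratic signature.*

The difficult implication in (3) follows from a sharper statement, which needs neither a vanishing hypothesis nor stabilization.

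**Theorem** (see Theorem 4.4). *If $(M,\xi)$ is the form defining a quadratic signature of $z$, then $z+\partial(M,-\xi)$ is elementary.*

**Corollary** (see Corollary 4.5). *Every quadratic signature of a class $x$ is mapped by $L_{2q+2}(\Lambda)\to LAsy^0(\Lambda)$ to every asymmetric signature of $x$.*

When both signatures come from the same flip-isomorphism, the corollary is [Six04, Theorem 5.5.1].

### 0.4. The Contents

**Section 1** fixes the definitions and gives a rank criterion for lagrangians. **Sections 2 and 3** prove (1) and (2). They use explicit formulae of Sixt, which are credited where they occur and verified in full. **Section 4** contains the new argument and proves (3). **Appendix A** compares our definition of "rel$\,\partial$" with the notation of [Six04].

We take definitions from [Six04], but no proof relies on its results. As there, Whitehead torsion is ignored. The applications to linking forms in [Six04, Chapter 7] are not treated.

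## 1. Preformations

We write $(a,b)$ for a row, $(a;b)$ for a column, and $\alpha^{-*}$ for $(\alpha^*)^{-1}$.

### 1.1. Forms and $l$-Monoids

For $\theta,\theta'\colon G\to G^*$ write $\theta\equiv\theta'$ if $\theta-\theta'=\kappa+\epsilon\kappa^*$ for some $\kappa$. In particular
$$\theta\equiv-\epsilon\theta^*,\qquad \theta-\epsilon\theta^*\equiv2\theta .$$
A **$(-\epsilon)$-quadratic form** $(G,\theta)$ is a class for this relation. It is **non-singular** if $\theta-\epsilon\theta^*$ is invertible. An **asymmetric form** is any map $\rho\colon N\to N^*$, and it is non-singular if it is invertible. In both cases a **lagrangian** is a free direct summand on which the form vanishes and which equals its own annihilator.

The Witt groups of non-singular forms, modulo those with a lagrangian, are $L_{2q+2}(\Lambda)$ and $LAsy^0(\Lambda)$ respectively. We quote one standard fact: a non-singular quadratic form with a lagrangian is hyperbolic [Ran80, Proposition 2.2]. Thus a form is zero in $L_{2q+2}(\Lambda)$ exactly when its sum with some hyperbolic form is hyperbolic.

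**Definition 1.1.** A **preformation** $z=(F\xleftarrow{\gamma}G\xrightarrow{\mu}F^*,\theta)$ consists of two maps and a $(-\epsilon)$-quadratic form $(G,\theta)$ such that
$$\lambda:=\gamma^*\mu=\theta-\epsilon\theta^* .$$
It follows that $\mu^*\gamma=-\epsilon\lambda$. The **boundary** of a quadratic form is
$$\partial(K,\theta)=(K\xleftarrow{1}K\xrightarrow{\theta-\epsilon\theta^*}K^*,\theta).$$
The monoid $l_{2q+2}(\Lambda)$ consists of preformations under direct sum. They are taken up to isomorphisms of $F$ and $G$ preserving $\gamma,\mu,\theta$, and up to **stabilization** by boundaries of hyperbolic forms. ∎

These are the regular $\epsilon$-quadratic split preformations of [Six04].

**Definition 1.2.** An **$h$-lagrangian** of $z$ is a map $j\colon U\to G$ such that $j^*\theta j\equiv0$ and
$$0\to U\xrightarrow{\mu j}F^*\xrightarrow{(\gamma j)^*}U^*\to0$$
is exact. If one exists, $z$ is **elementary**. A class is elementary if it has an elementary representative. ∎

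The sequence splits, so this is equivalent to Kreck's definition as recalled in [Six04, Definition 1.4.1]. Boundaries of hyperbolic forms are elementary, and so are sums of elementary preformations. Hence $[z]$ is elementary if and only if some stabilization of $z$ is.

### 1.2. Recognizing Lagrangians

Weak finiteness means that $\Lambda^n\cong\Lambda^n\oplus H$ forces $H=0$, for an arbitrary $\Lambda$-module $H$.

**Lemma 1.3.**

1. *A map $j\colon U\to G$ is an $h$-lagrangian if $j^*\theta j\equiv0$, both $\gamma j$ and $\mu j$ are split injective, and $\operatorname{rk}F=2\operatorname{rk}U$.*
2. *A free direct summand of half rank on which a non-singular quadratic or asymmetric form vanishes is a lagrangian.*

*Proof.* Let $p\colon U\to N$ and $p'\colon U\to N^*$ be split injections with $p^*p'=0$ and $\operatorname{rk}N=2\operatorname{rk}U$. Then
$$N^*\cong U\oplus U^*\oplus(\ker p^*/\operatorname{im}p'),$$
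so $\ker p^*=\operatorname{im}p'$. For (1) take $p=\gamma j$ and $p'=\mu j$. For (2) let $p$ be the inclusion and $p'$ its composite with the isomorphism $N\to N^*$ given by the form. ∎

## 2. Flip-Isomorphisms

We first write out Sixt's definitions as matrix equations and then solve them for an elementary preformation.

### 2.1. Flip-Isomorphisms rel$\,\partial$

**Definition 2.1.** A **flip-isomorphism** $t=(\alpha,\beta,\nu)$ of $z$ consists of isomorphisms $\alpha\colon F\to F^*$ and $\beta\colon G\to G$ and a $(-\epsilon)$-quadratic form $(F^*,\nu)$. With $\sigma=\nu^*-\epsilon\nu$, they must satisfy
$$\alpha(\gamma+\sigma\mu)=\epsilon\mu\beta,\qquad \alpha^*\gamma\beta=\mu,\qquad \theta+\beta^*\theta\beta+\mu^*\nu\mu=\kappa+\epsilon\kappa^* \tag{2.1}$$
for some $\kappa\colon G\to G^*$. ∎

Let $C$ be the chain complex
$$C_+=G\xrightarrow{\ d_+=-\epsilon(\gamma;\mu)\ }C_0=F\oplus F^*\xrightarrow{\ d_0=(\mu^*,\epsilon\gamma^*)\ }C_-=G^* ,$$
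and put
$$h_0=\begin{pmatrix}0&\alpha^{-*}\\ \epsilon\alpha&\epsilon\alpha\sigma\end{pmatrix}\colon C_0\to C_0,\qquad P=\begin{pmatrix}0&0\\1&0\end{pmatrix}\colon C_0^*\to C_0 .$$
The automorphism of $C$ induced by $t$ is $h=(\beta,h_0,\beta^{-*})$.

**Definition 2.2.** A **homotopy** for $t$ consists of representatives $\theta,\nu$, a map $\kappa$ as in (2.1), and maps
$$D=(R,S)\colon C_0\to C_+,\qquad E=(A;B)\colon C_-\to C_0,\qquad \eta_{kl}\colon C_l^*\to C_k\quad(k,l\in\{+,0,-\}).$$
They must satisfy
$$\beta-1=Dd_+,\qquad h_0-1=d_+D+Ed_0,\qquad \beta^{-*}-1=d_0E \tag{2.2}$$
and the equation $\chi=\Delta_\%\psi+d\eta$ in each row of the following table.
$$
\begin{array}{c|c|c|c}
 &\chi&\Delta_\%\psi&d\eta\\ \hline
+0&0&-DP+(\epsilon\beta+R\gamma)E^*&-\epsilon\eta_{++}d_+^*-\eta_{+0}+\eta_{0+}^*\\
0+&0&-\epsilon h_0PD^*&d_+\eta_{++}-\eta_{0+}+\eta_{+0}^*\\
00&\left(\begin{smallmatrix}0&0\\1&-\alpha\nu^*\alpha^*\end{smallmatrix}\right)&-\epsilon E(\gamma^*,0)-\epsilon E\theta E^*&d_+\eta_{+0}+\epsilon\eta_{0+}d_+^*+\eta_{00}+\epsilon\eta_{00}^*\\
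+-&0&0&-\epsilon\eta_{+0}d_0^*+\eta_{+-}-\epsilon\eta_{-+}^*\\
-+&0&\beta^{-*}\gamma^*R^*&d_0\eta_{0+}+\eta_{-+}-\epsilon\eta_{+-}^*\\
0-&(0;\,\epsilon\mu-\alpha\nu^*\alpha^*\gamma)&\epsilon E\theta^*&d_+\eta_{+-}+\epsilon\eta_{00}d_0^*-\eta_{0-}+\eta_{-0}^*\\
-0&0&-\beta^{-*}\theta^*E^*&d_0\eta_{00}-\epsilon\eta_{-+}d_+^*-\eta_{-0}+\eta_{0-}^*\\
--&\beta^{-*}\kappa\beta^{-1}-\theta&0&d_0\eta_{0-}-\epsilon\eta_{-0}d_0^*+\eta_{--}-\epsilon\eta_{--}^*
\end{array}\tag{2.3}
$$
If a homotopy exists, $t$ is a **flip-isomorphism rel$\,\partial$**. ∎

This is [Six04, Definition 5.2.1] written in components; see Appendix A. The proof of Theorem 4.4 uses only the first three rows of the table.

### 2.2. Flip-Isomorphisms and Elementariness

Let $j\colon U\to G$ be an $h$-lagrangian of $z$. The normal form below and the maps $\alpha_0,\beta_0,D,E$ come from [Six04, Propositions 1.4.2, 3.1.2 and 5.2.3]. Our choice of $\eta$ is simpler than the one made there.

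**Lemma 2.3.** *There are an identification $F=U\oplus U^*$ and a representative $\theta$ such that*
$$\gamma=(a;c),\qquad \mu=(-\epsilon c;b),\qquad \theta=\kappa-\epsilon a^*c,$$
*where $aj=bj=1$, $cj=0$, $\kappa j=0$ and $j^*\kappa=0$. Moreover $\kappa^*-\epsilon\kappa=(b-a)^*c$.*

*Proof.* Split the sequence in Definition 1.2 so that $\gamma j=(1;0)$ and $\mu j=(0;1)$. Write $\gamma=(a;c)$ and $\mu=(c';b)$. Then $c'=j^*\lambda=-\epsilon(\lambda j)^*=-\epsilon c$.

Take any representative $\theta_1$ of the form, and put $p=1-ja$ and $\kappa=p^*\theta_1p$. Since $j^*\theta_1j\equiv0$,
$$\theta_1=(p+ja)^*\theta_1(p+ja)\equiv\kappa+a^*j^*\lambda p=\kappa-\epsilon a^*c .$$
Finally $\theta-\epsilon\theta^*=\gamma^*\mu$ reads $\kappa-\epsilon\kappa^*=c^*(b-a)$, which is the dual of the last assertion. ∎

**Proposition 2.4.** *Put*
$$\alpha_0=-\begin{pmatrix}0&1\\ \epsilon&0\end{pmatrix},\qquad \beta_0=1-j(a+b).$$
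*Then $\beta_0^2=1$, and $(\alpha_0,\beta_0,0)$ is a flip-isomorphism rel$\,\partial$. It has a homotopy with $\eta_{++}=0$ and $R=(\epsilon j,0)$.*

*Proof.* We have
$$\beta_0j=-j,\qquad a\beta_0=-b,\qquad b\beta_0=-a,\qquad c\beta_0=c,\qquad \beta_0^*\kappa\beta_0=\kappa .$$
Hence $\beta_0^2=1$ and $\alpha_0\gamma=-(c;\epsilon a)=\epsilon\mu\beta_0$. As $\alpha_0^*=\epsilon\alpha_0$, this also gives $\alpha_0^*\gamma\beta_0=\mu$. Furthermore
$$\theta+\beta_0^*\theta\beta_0=2\kappa+\epsilon(b-a)^*c=\kappa+\epsilon\kappa^* .$$
So (2.1) holds.

Let $e_1,\dots,e_4$ be the inclusions of the summands of $C_0=U\oplus U^*\oplus U^*\oplus U$. Then
$$d_+=-\epsilon(a;c;-\epsilon c;b),\qquad d_0=(-\epsilon c^*,b^*,\epsilon a^*,\epsilon c^*),$$
$$h_0=-(e_4,\epsilon e_3,\epsilon e_2,e_1),\qquad P=e_3e_1^*+e_4e_2^* .$$
Define
$$D=\epsilon j(1,0,0,1),\quad E=-(e_2+\epsilon e_3)j^*,\quad \eta_{0+}=\epsilon e_2j^*,\quad \eta_{00}=e_4e_2^*,\quad \eta_{0-}=e_3c,$$
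and let all other $\eta_{kl}$ be zero. Then $Dd_+=-j(a+b)$, $d_0E=-(a+b)^*j^*$ and
$$d_+D+Ed_0=-(e_1+e_4)(1,0,0,1)-(e_2+\epsilon e_3)(0,1,\epsilon,0)=h_0-1 .$$
This is (2.2). Using $R\gamma=\epsilon ja$, $\theta j=0$, $j^*\theta=-\epsilon c$ and $d_+j=-\epsilon(e_1+e_4)$, the table (2.3) becomes
$$
\begin{array}{c|c|c|c}
 &\chi&\Delta_\%\psi&d\eta\\ \hline
+0&0&-\epsilon je_2^*&\epsilon je_2^*\\
0+&0&\epsilon e_2j^*&-\epsilon e_2j^*\\
00&e_3e_1^*+e_4e_2^*&(\epsilon e_2+e_3)e_1^*&e_4e_2^*-\epsilon e_2e_1^*\\
+-&0&0&0\\
-+&0&-\epsilon b^*j^*&\epsilon b^*j^*\\
0-&\epsilon e_4b-e_3c&0&\epsilon e_4b-e_3c\\
-0&0&-c^*(\epsilon e_2^*+e_3^*)&c^*(\epsilon e_2^*+e_3^*)\\
--&\epsilon a^*c&0&\epsilon a^*c
\end{array}
$$
In each row the first entry is the sum of the other two. ∎

Applying the proposition to an elementary stabilization proves **part (1) of the Main Theorem**.

## 3. Asymmetric Signatures

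Sixt gives two proofs of [Six04, Theorem 4.4.1]. The second exhibits a stable lagrangian, and Proposition 3.4 follows it. We verify that lagrangian through one identity, which holds for every preformation and will be used again in Corollary 4.5. The proof of part (3) does not depend on this section.

**Definition 3.1.** The **asymmetric signature** $\sigma^*(z,t)\in LAsy^0(\Lambda)$ is the class of the non-singular form
$$\rho=\begin{pmatrix}0&0&\alpha\\1&0&-\epsilon\\0&1&\epsilon\alpha\sigma\alpha^*\end{pmatrix}\quad\text{on}\quad N=F\oplus F^*\oplus F .$$
It is additive under direct sums. ∎

**Lemma 3.2.** *Given maps $g,g'\colon L\to G$ and $f\colon L\to F$, put*
$$l=\bigl(\epsilon\gamma(g+\beta g');\ \epsilon\alpha(f+\gamma\beta^{-1}g);\ \gamma g\bigr)\colon L\to N,\qquad y=\mu^*f-\epsilon\lambda(g-g')\colon L\to G^* .$$
*Then $\rho l=(\alpha\gamma g;\ \epsilon\gamma\beta g';\ \epsilon\alpha f+\mu g)$ and*
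$$l^*\rho l=\epsilon g^*\beta^{-*}y+y^*g'+(g-g')^*\lambda(g-g'). \tag{3.1}$$

*Proof.* The first two entries of $\rho l$ are immediate. By (2.1) we have $\alpha^*\gamma=\mu\beta^{-1}$, so the third is $\epsilon\alpha f+\epsilon\alpha(\gamma+\sigma\mu)\beta^{-1}g=\epsilon\alpha f+\mu g$. Multiplying entry by entry gives
$$l^*\rho l=-(\beta^{-1}g+g')^*\lambda g+\bigl(f^*\mu g'+g^*\beta^{-*}\lambda g'\bigr)+\bigl(\epsilon g^*\beta^{-*}\mu^*f+g^*\lambda g\bigr).$$
The terms involving $\beta$ add up to $\epsilon g^*\beta^{-*}y$. The others add up to $f^*\mu g'+(g-g')^*\lambda g$. Now substitute $f^*\mu=y^*-(g-g')^*\lambda$. ∎

**Lemma 3.3.** *Let $(N,\rho)$ and $(N\oplus G\oplus G^*,\Xi)$ be any non-singular asymmetric forms such that $\Xi$ restricts to $\rho\oplus0$ on $N\oplus G$. Then $[\Xi]=[\rho]$.*

*Proof.* By Lemma 1.3, the elements $(n,(n,g,0))$ form a lagrangian of $-\rho\oplus\Xi$. ∎

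**Proposition 3.4.** *If $z$ is elementary, then $\sigma^*(z,t)=0$ for every flip-isomorphism $t$.*

*Proof.* Keep the notation of Section 2.2. Let $g,u,f$ be the projections of $L=G\oplus U\oplus F$, and apply Lemma 3.2 with $g'=g+ju$.

The formula for $\rho l$ shows that $\gamma g$ and $\mu g'=\alpha^*\gamma\beta g'$ factor through $l$. So do their components $ag$ and $bg'$. Choose $k\colon N\to G$ with $kl=j(ag+bg')$. Then $g'=kl+\beta_0g$. The form
$$\Xi=\begin{pmatrix}\rho&0&0\\0&0&-\epsilon\beta^{-*}\\-k&-\beta_0&0\end{pmatrix}\quad\text{on}\quad N\oplus G\oplus G^*$$
is non-singular, and $[\Xi]=[\rho]$ by Lemma 3.3.

By (3.1), the pull-back of $\Xi$ along $(l;g;y)$ is $u^*j^*\lambda ju=0$. The map $(l;g;y)$ has a left inverse: from $l$ and $g$ we recover $g'$, then $u=a(g'-g)$, and then $f$ from the middle entry of $l$. Since $\operatorname{rk}F=2\operatorname{rk}U$, its image has half rank. It is a lagrangian by Lemma 1.3. ∎

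*Proof of part (2) of the Main Theorem.* Choose a hyperbolic form $H$ such that $z+\partial H$ is elementary. By Proposition 2.4, $\partial H$ has a flip-isomorphism $t_H$. Proposition 3.4 applies to both $z+\partial H$ and $\partial H$, so
$$\sigma^*(z,t)=\sigma^*(z+\partial H,t\oplus t_H)-\sigma^*(\partial H,t_H)=0. \qquad ∎$$

## 4. Quadratic Signatures

**In this section $z$ is any preformation with a flip-isomorphism $t$ and a homotopy as in Definition 2.2.**

### 4.1. An Isotropic Map

**Definition 4.1** ([Six04, Definition 5.3.1]). The **quadratic signature** of these data is the class in $L_{2q+2}(\Lambda)$ of
$$\xi=\begin{pmatrix}-\eta_{++}&\beta&0\\0&\theta&0\\R^*&\mu&0\end{pmatrix}\quad\text{on}\quad M=G^*\oplus G\oplus F. \qquad ∎$$

Sixt writes $-\epsilon\theta^*$ for the middle entry, which gives the same quadratic form. Non-singularity is proved in Proposition 4.3.

The first equation in (2.2) and the top row of the second say that
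$$\beta+\epsilon R\gamma+\epsilon S\mu=1,\qquad \gamma R=\epsilon(1+A\mu^*),\qquad \alpha^{-1}-\epsilon\gamma A^*=-\epsilon S^*\gamma^* . \tag{4.1}$$
The next lemma contains all that we need from the table.

**Lemma 4.2.** *There is a map $Y\colon F^*\to G$ with*
$$\eta_{++}\gamma^*+\epsilon\beta A^*=Y+S,\qquad \eta_{++}^*\gamma^*+R(\alpha^{-1}-\epsilon\gamma A^*)=\epsilon Y,\qquad \gamma Y\equiv A\theta A^* .$$

*Proof.* Let $\iota\colon F^*\to C_0^*=F^*\oplus F$ be the inclusion, and put $X=(\eta_{+0}-\eta_{0+}^*)\iota$. In (2.3), multiply row $+0$ by $\iota$ on the right, row $0+$ by $\iota^*$ on the left, and row $00$ by both. This gives
$$
\begin{aligned}
0&=-S+(\epsilon\beta+R\gamma)A^*+\eta_{++}\gamma^*-X,\\
0&=-\epsilon\alpha^{-*}R^*-\epsilon\gamma\eta_{++}+X^*,\\
0&\equiv-\epsilon(A\gamma^*+A\theta A^*+\gamma X).
\end{aligned}
$$
The last line uses $-\iota^*\eta_{0+}\gamma^*\equiv\epsilon\gamma\eta_{0+}^*\iota$.

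Set $Y=X-R\gamma A^*$. The first line and the dual of the second are the first two claims. The third claim follows from the last line, because (4.1) gives
$$\gamma R\gamma A^*=\epsilon\gamma A^*-A\lambda A^*\equiv-A\gamma^*-2A\theta A^*. \qquad ∎$$

**Proposition 4.3.** *Put $\phi=\xi-\epsilon\xi^*$ and*
$$w=\bigl(-\gamma^*;\ \epsilon A^*;\ \alpha^{-1}-\epsilon\gamma A^*\bigr)\colon F^*\to M .$$
*Then $w^*\xi w\equiv0$, $\phi w=(S;0;-\epsilon)$, and $\phi$ is an isomorphism.*

*Proof.* Lemma 4.2 and (4.1) give
$$\xi w=(Y+S;\ \epsilon\theta A^*;\ -\epsilon),\qquad \xi^*w=(\epsilon Y;\ \theta A^*;\ 0).$$
For the middle entry of $\xi^*w$, use $\mu^*\alpha^{-1}=\beta^*\gamma^*$ and $\epsilon\theta^*-\epsilon\mu^*\gamma=\theta$. The formula for $\phi w$ follows. By (4.1) we have $w^*=(-\gamma,\epsilon A,-\epsilon\gamma S)$, so
$$w^*\xi w=-\gamma(Y+S)+A\theta A^*+\gamma S\equiv0 .$$

Let $i_G$ and $i_F$ be the inclusions of $G$ and $F$ in $M$. From
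$$\phi=\begin{pmatrix}*&\beta&-\epsilon R\\-\epsilon\beta^*&\lambda&-\epsilon\mu^*\\R^*&\mu&0\end{pmatrix}$$
and (4.1) we obtain $\phi(i_G+\epsilon w\mu-i_F\gamma)=(1;0;0)$. So the image of $\phi$ in $M^*=G\oplus G^*\oplus F^*$ contains $G$. It then contains $F^*$ by the formula for $\phi w$, and $G^*$ by the first column. Thus $\phi$ is onto. Its dual $-\epsilon\phi$ is therefore injective. ∎

### 4.2. Quadratic Signatures and Elementariness

**Theorem 4.4.** *The map*
$$j=\begin{pmatrix}1&0\\ i_G&w\end{pmatrix}\colon G\oplus F^*\to G\oplus M$$
*is an $h$-lagrangian of $z+\partial(M,-\xi)$.*

*Proof.* We check the conditions of Lemma 1.3(1). The rank of $F\oplus M$ is twice that of $G\oplus F^*$. Since
$$i_G^*\xi i_G=\theta,\qquad i_G^*\phi w=0,\qquad w^*\xi w\equiv0,$$
we have $j^*(\theta\oplus-\xi)j\equiv0$.

It remains to find left inverses for $(\gamma\oplus1)j$ and $(\mu\oplus-\phi)j$. For $(g,x)\in G\oplus F^*$ write
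$$m=i_Gg+wx=(m_1;m_2;m_3)=\bigl(-\gamma^*x;\ g+\epsilon A^*x;\ \alpha^{-1}x-\epsilon\gamma A^*x\bigr).$$
As $\phi$ is invertible, it suffices to recover $(g,x)$ linearly from $(\gamma g,m)$, and also from $(\mu g,m)$. We have
$$\alpha^{-1}x=m_3+\gamma m_2-\gamma g,\qquad -\epsilon x=R^*m_1+\mu m_2-\mu g,$$
the second by (4.1). In either case this determines $x$, and then $g=m_2-\epsilon A^*x$. ∎

*Proof of part (3) of the Main Theorem.* Suppose that $[M,\xi]=0$. Then $(M,-\xi)$ is stably hyperbolic, so $[z]=[z+\partial(M,-\xi)]$. This class is elementary by Theorem 4.4.

Conversely, take an elementary representative with the data of Proposition 2.4. There $\eta_{++}=0$ and $R$ vanishes on $U^*\subset F$. So $\xi$ vanishes on the summand $G^*\oplus0\oplus U^*$ of $M$, which has half rank. By Lemma 1.3 it is a lagrangian. ∎

### 4.3. Comparing the Two Signatures

**Corollary 4.5.** *If $[z']=[z]$ and $t'$ is any flip-isomorphism of $z'$, then*
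$$\sigma^*(z',t')=[M,\xi-\epsilon\xi^*]\in LAsy^0(\Lambda).$$

*Proof.* First consider the boundary $\partial K$ of a non-singular quadratic form on $K$ with symmetrization $\lambda_K$. As in [Six04, Corollary 6.3.2], put $t_K=(\lambda_K^*,1,\epsilon\lambda_K^{-1})$. Here $\sigma=-2\lambda_K^{-1}$ and $\mu^*\nu\mu=-\lambda_K$, so (2.1) holds.

Apply Lemma 3.2 to $(\partial K,t_K)$, with $g,g',f$ the projections of $K\oplus K\oplus K$. Both $l$ and $(g-g';g;y)$ are isomorphisms. In the coordinates $(g-g',g,y)$, the form (3.1) restricts to $\lambda_K\oplus0$ on $y=0$. Lemma 3.3 gives $\sigma^*(\partial K,t_K)=[\lambda_K]$.

Now take $K=(M,-\xi)$. The class $[z'+\partial K]$ is elementary by Theorem 4.4. Part (2) of the Main Theorem then gives
$$0=\sigma^*(z'+\partial K,t'\oplus t_K)=\sigma^*(z',t')-[\phi]. \qquad ∎$$

**Remark 4.6.** For a non-singular formation the complex $C$ is contractible, and Sixt observes that every flip-isomorphism is then rel$\,\partial$ [Six04, §6.2]. Together with that observation, Corollary 4.5 recovers his Theorem 6.3.1: the asymmetric signature of such a formation does not depend on the flip-isomorphism. His proof of this uses algebraic cut-and-paste cobordism.

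## Appendix A. The Homotopy Equations

This appendix shows that Definition 2.2 is the definition used in [Six04]. There the modules $C_+,C_0,C_-$ lie in degrees $q+1,q,q-1$. The complex carries a $2q$-dimensional quadratic structure $\psi_s\colon C^{2q-r-s}\to C_r$, defined in [Six04, §2.1], whose non-zero components are
$$\psi_0=1\colon C_-^*\to C_+,\qquad \psi_0=P\colon C_0^*\to C_0,$$
$$\psi_1=(\epsilon\gamma^*,0)\colon C_0^*\to C_-,\qquad \psi_2=-\epsilon\theta^*\colon C_-^*\to C_- .$$
The self-equivalence $(h_t,\chi_t)$ of [Six04, §3.2] consists of our $h$ and the column $\chi$ of (2.3).

By [Six04, Definitions 5.1.1 and 5.1.4], a homotopy $(\Delta,\eta)\colon(1,0)\simeq(h_t,\chi_t)$ has two parts. The first is a chain homotopy with $h-1=d\Delta+\Delta d$. Its components are $D$ and $E$, and the condition is (2.2). The second is a family $\eta_s\colon C^{2q+2-r-s}\to C_r$ with $\chi=\Delta_\%\psi+d\eta$, where
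$$
\begin{aligned}
(\Delta_\%\psi)_s&=-\Delta\psi_s+(-1)^{r+1}(h\psi_s+\Delta T\psi_{s+1})\Delta^*,\\
(d\eta)_s&=d\eta_s+(-1)^r\eta_sd^*+(-1)^{s+1}\eta_{s+1}+T\eta_{s+1}
\end{aligned}
$$
as maps $C^{2q+1-r-s}\to C_r$. Here $Tx=(-1)^{pr}x^*$ for $x\colon C^p\to C_r$. In particular $T\psi_1=(\epsilon\gamma;0)$ and $T\psi_2=\theta$.

The source and target of a component determine $s$, so we label components by target and source. Sixt's $\eta_0$ is our $\eta_{++}$. Row $kl$ of (2.3) is the component $C_l^*\to C_k$ of the two formulae above. From top to bottom the rows have $s=0,0,1,1,1,2,2,3$.

The homotopy runs from the identity to $(h_t,\chi_t)$, as it does where the matrix $\xi$ is derived in [Six04, §5.3]. Definition 5.3.1 of that memoir prints the two ends in the opposite order; we follow the derivation.
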